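# An energy bound for cosmic strings in $N=2$ supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that half-BPS cosmic strings minimize the energy in the full matter-coupled $N=2$, $d=4$ gauged supergravity. For initial data that approach a cone times a circle, the deficit angle is at least twice the angle of the $\mathrm{SU}(2)$ R-symmetry holonomy around the string. No symmetry, truncation or energy condition is imposed, the gauge group may be non-Abelian, and black holes may be present. Equality holds only for static half-BPS configurations. We also prove that smooth strings attaining the bound exist on any quaternionic-Kähler manifold whose moment map has a suitable gradient line. In the two original models for $N=2$ $D$-term strings, the truncation to $N=1$ follows from minimizing the energy.

## 1 Introduction

This paper concerns the energy of cosmic strings in $d=4$, $N=2$ supergravity. Achúcarro, Celi, Esole, Van den Bergh and Van Proeyen [1] embedded the $D$-term strings of $N=1$ supergravity [2] in two $N=2$ models and showed that they remain half-BPS. Esole and Sousa [3] extended this to a model with an axion-dilaton. Both constructions use a consistent truncation to $N=1$. The energy bound in [1] covers only static, cylindrically symmetric configurations of the truncated theory, and stability in the full theory was left open.

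Bogomol'nyi bounds for gravitating strings go back to [4], and spinorial arguments were developed in three dimensions in [5]. The closest four-dimensional result that we know is that of Collinucci, Smyth and Van Proeyen [6]. They apply the Witten–Nester method [7] to general perturbations in the $N=1$ Abelian Higgs model, assuming that the Witten equation can be solved on a conical space.

The $N=2$ problem has two further difficulties. The potential is unbounded below already in the models of [1]. Moreover, the gravitini couple to an $\mathrm{SU}(2)$ connection, which has no flux that could serve as a topological charge.

We use its holonomy instead. Write the eigenvalues of the holonomy around a distant loop encircling the string as $e^{\pm\mathrm i\varphi}$, with $0\le\varphi\le\pi$. In units $8\pi G=1$, the energy per unit length is the deficit angle $\delta$. Our main result is
$$\delta\ \ge\ 2\varphi ,\tag{1.1}$$
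with equality only for static half-BPS strings. For a string of [1] with winding number $N$ and a conical end, $2\varphi$ equals its tension $\pi|N|(\xi-\alpha^2)$.

The proof starts from a Witten–Nester identity of the type familiar in gauged supergravity [8]. We avoid solving the Witten equation on the whole cone. Instead we count its solutions on large compact regions, adapting the boundary eigenvalue estimates of [9]. Horizons are treated as in [10].

Section 2 collects the formulae of $N=2$ supergravity that we need. We prove (1.1) in section 3 and analyse equality in section 4. In section 5 we construct strings that attain the bound, and in section 6 we return to the models of [1]. Section 7 contains a discussion. Appendix A gives our notation, and appendix B derives the Witten–Nester identity.

## 2 Basic formulae of gauged $N=2$ supergravity

### 2.1 Fields and geometry

We use the normalizations of [1], with the coupling constant absorbed in the Killing vectors. The geometric identities in this subsection are standard [11]. The numbers of vector multiplets and hypermultiplets are arbitrary. The gauging is electric and acts on the symplectic section in the adjoint plus coadjoint representation, so there are no Chern–Simons-like terms. The bosonic Lagrangian is
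$$e^{-1}\mathcal L=\tfrac12R-\nabla_\mu z^\alpha\nabla^\mu\bar z^\alpha-\tfrac12g(\nabla_\mu q,\nabla^\mu q)-\tfrac14F^I_{\mu\nu}\big(h_{IJ}F^J-\mathrm{Re}\,\mathcal N_{IJ}\tilde F^J\big)^{\mu\nu}-\mathcal V .\tag{2.1}$$
Here $h=-\mathrm{Im}\,\mathcal N>0$, the index $\alpha$ refers to a unitary frame, and
$$\nabla z=\mathrm dz+W^Ik^\alpha_I\partial_\alpha,\qquad\nabla q=\mathrm dq+W^Ik_I,\qquad F^I=\mathrm dW^I+\tfrac12c_{JK}{}^IW^J\wedge W^K .$$

For the special Kähler manifold, put $f^I_\alpha=\mathcal D_\alpha X^I$, $w^\alpha=\bar X^Ik^\alpha_I$ and $C^I=c_{JK}{}^I\bar X^JX^K$. Let $A$ be the gauged Kähler connection and $P^0_I$ its moment map. Then
$$f^I_\alpha\bar f^J_\alpha+\bar X^IX^J=\tfrac12h^{IJ},\qquad\nabla X^I=f^I_\alpha\nabla z^\alpha,\qquad(\nabla\mathcal N_{IJ})X^J=2\mathrm i\,h_{IJ}\nabla X^J,\tag{2.2}$$
$$X^Ik^\alpha_I=0,\qquad w^\alpha f^I_\alpha=C^I,\qquad P^0_I=2\mathrm i\,h_{IJ}C^J,\qquad\mathrm dA=\mathrm i\nabla z^\alpha\wedge\nabla\bar z^\alpha+F^IP^0_I .\tag{2.3}$$
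For Abelian gaugings $k^\alpha_I$, $w$, $C$ and $P^0$ vanish.

On the quaternionic-Kähler manifold write $J^x(u,v)=g(u,\mathbf J^xv)$, with $\mathbf J^1\mathbf J^2=\mathbf J^3$. The triplet moment maps obey
$$\nabla_uP^x_I=\tfrac12J^x(k_I,u),\qquad J^x(k_I,k_J)=2c_{IJ}{}^KP^x_K-4(P_I\times P_J)^x .\tag{2.4}$$
The $\mathrm{SU}(2)$ connection on spacetime, $V^x=q^*\omega^x+W^IP^x_I$, has curvature
$$\mathcal F^x_{\mu\nu}=F^I_{\mu\nu}P^x_I-\tfrac12J^x(\nabla_\mu q,\nabla_\nu q).\tag{2.5}$$
With $S^x=X^IP^x_I$, the potential is
$$\mathcal V=2h^{IJ}P_I\cdot P_J-16S^x\bar S^x+2\bar X^IX^Jg(k_I,k_J)+w^\alpha\bar w^\alpha .\tag{2.6}$$

### 2.2 Supersymmetry transformations

We combine the parameters into a doublet of Dirac spinors, $\Psi^i=\epsilon^i+\mathrm i\varepsilon^{ik}\epsilon_k$. The matrices $\tau^x=\mathrm i(\sigma^x)^T$ act on the doublet and satisfy $\tau^x\tau^y=-\delta^{xy}+\varepsilon^{xyz}\tau^z$. Let $\Gamma=\mathrm i\gamma_5$.

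*In operators on spinors, a complex quantity of special geometry, such as $X$, stands for $\mathrm{Re}\,X+\Gamma\,\mathrm{Im}\,X$.* Thus $\gamma^\mu X=\bar X\gamma^\mu$. An explicit $\mathrm i$ keeps its usual meaning. Define
$$\mathbf H_I=\tfrac12h_{IJ}F^J_{\mu\nu}\gamma^{\mu\nu},\quad\mathbf P_I=P^x_I\tau^x,\quad Y_I=\mathbf H_I+2\mathbf P_I,\quad\mathbf T=X^I\mathbf H_I,\quad\mathbf S=X^I\mathbf P_I .$$
The variations of the gravitini, gaugini and hyperini are obtained by acting on $\Psi$ with
$$\begin{aligned}\hat\nabla_\mu&=\nabla_\mu+\mathcal A_\mu,\qquad\mathcal A_\mu=\tfrac{\mathrm i}2(\mathbf T+2\mathbf S)\gamma_\mu,\\ \Lambda^\alpha&=\nabla_\mu z^\alpha\gamma^\mu-\mathrm i\bar f^I_\alpha Y_I+\mathrm iw^\alpha,\\ Z&=\Pi\,(\nabla_\mu q\,\gamma^\mu+2\mathrm i\bar X^Ik_I).\end{aligned}\tag{2.7}$$
The derivative $\nabla_\mu$ contains the spin connection and $\frac12A_\mu\Gamma+V^x_\mu\tau^x$. The orthogonal projector $\Pi=\frac14(1+\mathbf J^x\tau^x)$ plays the role of the quaternionic vielbein. For real tangent vectors $u,v$ and doublets $\chi,\chi'$,
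$$\langle\Pi(u\otimes\chi),\Pi(v\otimes\chi')\rangle=\tfrac14\chi^\dagger\big[g(u,v)+J^x(u,v)\tau^x\big]\chi' .\tag{2.8}$$

We allow $\Psi$ to be complex. The physical parameters are the fixed points of an antilinear involution $\mathcal R$ that commutes with $\hat\nabla$ (appendix A). A Killing spinor is a $\Psi$ annihilated by all three operators (2.7).

### 2.3 The Witten–Nester identity

We show in appendix B that, on any bosonic solution and for any $\Psi$,
$$\nabla_\nu\big(\bar\Psi\gamma^{\mu\nu\rho}\hat\nabla_\rho\Psi\big)=\overline{\hat\nabla_\nu\Psi}\,\gamma^{\mu\nu\rho}\hat\nabla_\rho\Psi-\tfrac12\overline{\Lambda^\alpha\Psi}\,\gamma^\mu\Lambda^\alpha\Psi-\overline{Z\Psi}\,\gamma^\mu Z\Psi .\tag{2.9}$$
Let $\Omega$ be a compact region of a spacelike slice, with outward unit normal $\nu$. Indices $j,l$ are tangent to the slice, and $a$ is tangent to $\partial\Omega$. The time component of (2.9) integrates to
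$$\mathcal E_\Omega(\Psi)\equiv\int_\Omega\Big(|\hat\nabla_j\Psi|^2+\tfrac12|\Lambda\Psi|^2+|Z\Psi|^2\Big)=\int_\Omega|\gamma^j\hat\nabla_j\Psi|^2-\oint_{\partial\Omega}\Psi^\dagger\gamma_\nu\gamma^a\hat\nabla_a\Psi .\tag{2.10}$$

## 3 The energy bound

### 3.1 Conical initial data

As in [6], we make the coordinate $y$ along the string periodic, with arbitrary period. Let $M$ be a connected spacelike hypersurface in a smooth bosonic solution, with extrinsic curvature $K$. Outside a compact set, $M$ is to be $\{r>r_0\}\times S^1_\theta\times S^1_y$, with $r_0\ge1$. We call the data *conical* if the following conditions hold for some $\varepsilon>0$.

1. In the orthonormal polar frame, the induced metric differs from
$$\mathrm dr^2+b^2r^2\mathrm d\theta^2+\mathrm dy^2,\qquad b=1-\frac\delta{2\pi}>0,\tag{3.1}$$
by $O(r^{-\varepsilon})$. The first derivatives of this difference are $O(r^{-1-\varepsilon})$, and so are $K$, $A$, $\mathbf T$ and $\mathbf S$. The spacetime curvature is $O(r^{-2-\varepsilon})$.
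2. In some $\mathrm{SU}(2)$ gauge and for some constant $\beta$,
$$V^x=\delta^x_3\Big(\frac\varphi{2\pi}\mathrm d\theta+\beta\,\mathrm dy\Big)+O(r^{-1-\varepsilon}).\tag{3.2}$$
The gauge transformations $e^{\theta\tau^3}$ and $\tau^1$ allow us to take $0\le\varphi\le\pi$.
3. Spinors are antiperiodic in $\theta$ and periodic in $y$ in the polar frame. The connection $A$ is a global one-form, and $\mathrm dy$ extends to a closed one-form $\eta$ on $M$. These are the standard choices on $\mathbb R^2\times S^1$.
4. If $M$ has a boundary, each component is weakly future or past outer trapped. That is, $H_{\rm out}\pm K^a{}_a\le0$ for one choice of sign, where $H_{\rm out}$ is the mean curvature towards infinity.

**Result 1.** *All conical data satisfy $\delta\ge2\varphi$.*

### 3.2 Boundary terms

We replace $\hat\nabla_j$ by $\hat\nabla_j-\mathrm i\beta\eta_j$ and keep the same symbol. Locally this is a change of phase of $\Psi$, so (2.10) still holds. The twist will cancel the holonomy along $y$ for one component of the doublet.

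Let $D_j$ be the intrinsic spin connection of $M$, coupled to $V^x$ and to the twist. Then
$$\hat\nabla_j=D_j+\Theta_j,\qquad\Theta_j=\tfrac12K_{jl}\gamma^l\gamma^0+\tfrac12A_j\Gamma+\mathcal A_j=O(r^{-1-\varepsilon}).$$
On a boundary with mean curvature $H$ in the direction $\nu$, the boundary Dirac operator is $\mathcal B=\frac12H-\gamma_\nu\gamma^aD_a$. It is self-adjoint and anticommutes with $\gamma_\nu$. The boundary term of (2.10) becomes
$$\oint\Psi^\dagger\big(\mathcal B-\tfrac12H-\gamma_\nu\gamma^a\Theta_a\big)\Psi .\tag{3.3}$$

Let $\Omega_r$ be the region inside the torus $\Sigma_r$ of radius $r$. On $\partial M$ we impose $\gamma^0\gamma_\nu\Psi=\pm\Psi$, with the sign of condition 4. Operators that anticommute with $\gamma^0\gamma_\nu$ then drop out of (3.3). This removes $\mathcal B$, the terms with $A_a$ and $K_{a\nu}$, and, by (B.1), the term with $\mathcal A_a$. What remains is $\frac12(H_{\rm out}\pm K^a{}_a)|\Psi|^2\le0$.

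On $\Sigma_r$ we impose $\Psi\in E_{\le\lambda}$, where $E$ denotes spectral subspaces of $\mathcal B$ and $\lambda\ge0$. Let $\mathcal W_{r,\lambda}$ be the space of solutions of $\gamma^j\hat\nabla_j\Psi=0$ on $\Omega_r$ with these boundary conditions. Since $H=1/r+O(r^{-1-\varepsilon})$, its elements satisfy
$$\mathcal E_{\Omega_r}(\Psi)\le\Big(\lambda-\frac1{2r}+O(r^{-1-\varepsilon})\Big)\oint_{\Sigma_r}|\Psi|^2 .\tag{3.4}$$

### 3.3 Counting solutions of the Witten equation

We use the following facts about Dirac-type operators on compact manifolds [12].

* Both boundary conditions above are elliptic, so the problem is Fredholm and its solutions are smooth.
* The index is unaffected by terms of order zero.
* Enlarging the space of allowed boundary values by $d$ dimensions raises the index by $d$.
* The adjoint of a boundary condition $E$ is $(\gamma_\nu E)^\perp$.

We may therefore compute the index using the formally skew-adjoint operator $\gamma^jD_j$. The condition on $\partial M$ is its own adjoint, while the adjoint of $E_{\le\lambda}$ is $E_{<-\lambda}$. The indices for $E_{\le\lambda}$ and $E_{<-\lambda}$ are thus opposite, and they differ by $\dim E_{[-\lambda,\lambda]}$. Hence
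$$\dim\mathcal W_{r,\lambda}\ge\tfrac12\dim E_{[-\lambda,\lambda]} .\tag{3.5}$$

It remains to find small eigenvalues of $\mathcal B$. Choose an orthonormal frame with $e_1=\nu$ by orthonormalizing the polar frame. Up to a one-form of norm $O(r^{-1-\varepsilon})$, the connection $D$ is then
$$D^0_r=\partial_r,\qquad D^0_\theta=\partial_\theta-\tfrac12b\gamma^{12}+\frac\varphi{2\pi}\tau^3,\qquad D^0_y=\partial_y+\beta(\tau^3-\mathrm i).\tag{3.6}$$
Let $\mathcal B^0$ be the boundary operator of (3.1) and (3.6). We have
$$|(\mathcal B-\mathcal B^0)\Psi|\lesssim r^{-\varepsilon}|D^0_a\Psi|+r^{-1-\varepsilon}|\Psi| ,\tag{3.7}$$
where $\lesssim$ means $\le$ up to a constant independent of $r$ and $\Psi$.

Take $\Psi=e^{-\mathrm i\theta/2}\psi\otimes\chi_+$, with $\psi$ constant and $\tau^3\chi_+=\mathrm i\chi_+$. Then $|D^0_a\Psi|\lesssim|\Psi|/r$ and
$$\mathcal B^0\Psi=\frac{\pi-\varphi}{2\pi br}\,\mathrm i\gamma^{12}\Psi .$$
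By the min-max principle for $\mathcal B^2$, the space $E_{[-\lambda,\lambda]}$ is non-zero for some $\lambda=\frac{\pi-\varphi}{2\pi br}+O(r^{-1-\varepsilon})$. By (3.5) there is then a non-zero $\Psi\in\mathcal W_{r,\lambda}$, and (3.4) gives
$$0\le\mathcal E_{\Omega_r}(\Psi)\le\Big(\frac{\delta-2\varphi}{4\pi br}+O(r^{-1-\varepsilon})\Big)\oint_{\Sigma_r}|\Psi|^2 .\tag{3.8}$$

If $\delta<2\varphi$, the bracket is negative for large $r$. Then $\Psi$ vanishes on $\Sigma_r$ and obeys $\hat\nabla_j\Psi=0$, so it vanishes everywhere. This contradiction proves Result 1.

## 4 Saturating the bound

**Result 2.** *Conical data have $\delta=2\varphi$ if and only if they admit a non-zero Killing spinor, periodic along the string up to a phase. In that case $M$ has no boundary and at least four real supersymmetries are preserved. Near $M$, spacetime is locally the product of $\mathbb R^{1,1}$ with a surface of Gauss curvature $\kappa$. The forms $F^I$ and $\nabla q$ have components only along the surface, and there is a unit triplet $n$ such that*
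$$\begin{gathered}\nabla z^\alpha=0,\qquad P^0_I=0,\qquad X^IP_I=0,\qquad X^Ik_I=0,\qquad\nabla n=0,\qquad P_I=p_In,\\ h_{IJ}F^J_{12}=2p_I,\qquad\nabla_2q=\mathbf J_n\nabla_1q,\qquad\kappa=2p_IF^I_{12}+|\nabla_1q|^2,\end{gathered}\tag{4.1}$$
*where $\mathbf J_n=n^x\mathbf J^x$.*

### 4.1 Killing spinors on the slice

Suppose first that $\hat\nabla_j\Psi=0$ and $\Psi\ne0$. The radial equation is $\partial_r\Psi=O(r^{-1-\varepsilon})\Psi$, so $\Psi$ has a non-zero limit $\Psi_\infty(\theta,y)$. The angular equation gives $D^0_\theta\Psi_\infty=0$. Antiperiodicity then requires $\pi b\pm\varphi\in\pi+2\pi\mathbb Z$. By Result 1 we have $0<b\le1$, so $\pi b+\varphi=\pi$. This is $\delta=2\varphi$.

From now on assume $\delta=2\varphi$. Let $\mathcal K$ be the space of solutions of $D^0\Psi=0$, and let $d$ be its dimension. It contains
$$e^{-\mathrm i\theta/2}\psi\otimes\chi_+,\qquad\gamma^{12}\psi=-\mathrm i\psi ,\tag{4.2}$$
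for $\psi$ of either chirality. On $\mathcal K$ and $\gamma^1\mathcal K$, the operator $\mathcal B^0$ has eigenvalues $1/(2r)$ and $-1/(2r)$ respectively. By (3.7), min-max and (3.5), we get $\dim\mathcal W_{r,\lambda}\ge d$ for some $\lambda=1/(2r)+O(r^{-1-\varepsilon})$. For these solutions (3.4) reads
$$\mathcal E_{\Omega_r}(\Psi)\lesssim r^{-\varepsilon}\int|\Psi(r)|^2\mathrm d\theta\,\mathrm dy .\tag{4.3}$$

Let $\|\cdot\|$ be the $L^2$ norm on the fixed region $\Omega_{r_0+1}$. Integrate $\partial_r|\Psi|\lesssim|\hat\nabla_j\Psi|+r^{-1-\varepsilon}|\Psi|$ along radial lines and apply the Cauchy–Schwarz inequality. For $r_0+1\le r'\le r$ this gives
$$\int|\Psi(r')|^2\mathrm d\theta\,\mathrm dy\lesssim\|\Psi\|^2+(\log r')\,\mathcal E_{\Omega_r}(\Psi).\tag{4.4}$$
Since $r^{-\varepsilon}\log r\to0$, it follows that $\mathcal E_{\Omega_r}(\Psi)\lesssim r^{-\varepsilon}\|\Psi\|^2$ for large $r$.

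For each large $r$, choose $d$ solutions that are orthonormal for $\|\cdot\|$. By (4.4) they are bounded in $H^1$ on every compact set. By Rellich's theorem a subsequence converges, as $r\to\infty$, to $d$ orthonormal spinors on $M$ with
$$\hat\nabla_j\Psi=\Lambda\Psi=Z\Psi=0 .$$
They still satisfy the boundary condition on $\partial M$. The map $\Psi\mapsto\Psi_\infty\in\mathcal K$ is injective on their span, and hence onto. Let $\Psi_1$ and $\Psi_2$ be the solutions that tend to the left- and right-handed spinors (4.2). We now undo the twist by passing to the universal cover.

### 4.2 Extension to spacetime

Extend $\Psi_{1,2}$ to a globally hyperbolic neighbourhood of the interior of $M$ by solving $\gamma^\mu\hat\nabla_\mu\Psi=0$. By local supersymmetry, $(\hat\nabla_\mu\Psi,\Lambda\Psi,Z\Psi)$ solves the linearized fermionic field equations. In the gauge $\gamma^\mu\psi_\mu=0$, which holds here, these imply a homogeneous hyperbolic system of Dirac type. The initial data vanish, so $\Psi_{1,2}$ are Killing spinors of the spacetime.

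For two Killing spinors, the vector $U^\mu(\Psi',\Psi)=\bar\Psi'\gamma^\mu\Psi$ satisfies
$$\nabla_\mu U_\nu=-\mathrm i\bar\Psi'\big([\mathbf T]_{\mu\nu}-2\bar{\mathbf S}\gamma_{\mu\nu}\big)\Psi ,$$
in the notation of (A.1). It is therefore a Killing vector, with $\nabla U=O(r^{-1-\varepsilon})$.

*If such a $U$ tends to zero at infinity, it vanishes.* To see this, use a parallel frame along a radial line and put $s(r)=\sup_{r'\ge r}|U|$. This frame stays bounded because $K$ is integrable along the line. Integrating $\nabla\nabla U=\mathrm{Riem}\cdot U$ twice from infinity gives $s(r)\lesssim r^{-\varepsilon}s(r)$. So $U$ and $\nabla U$ vanish far out on the line, and hence everywhere.

This applies to $U(\Psi_2,\Psi_1)$ and to the bilinears of $\mathcal R\Psi_{1,2}$ with $\Psi_{1,2}$. Let $L^i_{1,2}$ and $R^i_{1,2}$ be the Weyl components of $\Psi_{1,2}$, and let a bar on a Weyl spinor denote its conjugate. We obtain
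$$\varepsilon_{ik}L^i_1\otimes R^k_1=0,\qquad\varepsilon_{ik}L^i_2\otimes R^k_2=0,\qquad\sum_i\big(L^i_1\otimes\bar L^i_2+\bar R^i_2\otimes R^i_1\big)=0,\tag{4.5}$$
$$\varepsilon_{ik}\big(L^i_1\otimes R^k_2+L^i_2\otimes R^k_1\big)=0 .\tag{4.6}$$

### 4.3 The product structure

Call a point *standard* if, at that point,
$$\Psi_1=o\otimes\chi,\qquad\Psi_2=\bar o'\otimes\chi,\tag{4.7}$$
with $\chi\ne0$ and with $o,o'$ independent left-handed spinors. The limits (4.2) have this form.

Regard (4.5) as a real-linear system for $(R_1,L_2)$, with coefficients $(L_1,R_2)$. For coefficients as in (4.7) it has only the zero solution. Indeed, the first two equations make $R_1$ and $L_2$ proportional to $\chi$, and the third then sets both to zero.

Injectivity is an open condition. Therefore $R_1=L_2=0$ near any standard point, and also far out on $M$. Equation (4.6) then restores the form (4.7). So the set of standard points is open and non-empty.

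On this set $\hat\nabla\Psi_{1,2}=0$ splits by chirality into
$$\nabla_\mu\Psi_{1,2}=0,\qquad(\mathbf T+2\mathbf S)\gamma_\mu\Psi_{1,2}=0 .$$
The second equation says that $\mathbf T+2\mathbf S$ annihilates $\psi\otimes\chi$ for every $\psi$. Since $\mathbf T$ is traceless on each chirality, $S^x\tau^x\chi=\bar S^x\tau^x\chi=0$. Thus $\mathbf S=0$ and $\mathbf T=0$.

The first equation makes the null vectors $U_1=U(\Psi_1,\Psi_1)$ and $U_2=U(\Psi_2,\Psi_2)$ parallel. Their inner product is then a non-zero constant on each component of the standard set. This keeps $o$ and $o'$ independent at limit points, so each component is also closed. Hence every point is standard.

The two parallel null vectors split off a local factor $\mathbb R^{1,1}$. On $\partial M$ the boundary condition would make $U_1$ and $U_2$ proportional, so $\partial M$ is empty.

### 4.4 The BPS equations

Define $n$ by $n^x\tau^x\chi=\mathrm i\chi$. Then $\nabla n=0$. Orient the surface so that $\gamma^{12}o=-\mathrm io$ and $\gamma^{12}o'=\mathrm io'$. The remaining equations also split by chirality.

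**Gaugini.** The derivative terms give $\nabla_\mu\bar z\gamma^\mu o=\nabla_\mu\bar z\gamma^\mu o'=0$, so $\nabla z=0$. The other terms, together with $X^IY_I=0$, (2.2) and (2.3), give $Y_I\Psi_{1,2}=-\Gamma P^0_I\Psi_{1,2}$. Hence $P_I=p_In$ and
$$\mathbf H_Io=-\mathrm i(2p_I+P^0_I)o,\qquad\mathbf H_Io'=\mathrm i(2p_I-P^0_I)o' .$$
Since $\mathbf H_I$ is traceless, $P^0_I=0$ and $\mathbf H_I=2p_I\gamma^{12}$.

**Hyperini.** By (2.8), $\Pi(u\otimes\chi)\ne0$ for every real $u\ne0$. This gives $X^Ik_I=0$ and removes the components of $\nabla q$ along $\mathbb R^{1,1}$. The remaining equation is $\Pi((\nabla_1q-\mathrm i\nabla_2q)\otimes\chi)=0$. Its left-hand side has squared norm $\frac14|\chi|^2|\nabla_2q-\mathbf J_n\nabla_1q|^2$.

**Gravitini.** The integrability condition is $(\frac12\kappa\gamma^{12}+\mathcal F^x_{12}\tau^x)\Psi_1=0$. With (2.5) it gives the last equation of (4.1).

Finally, $\Psi_{1,2}$ and $\mathcal R\Psi_{1,2}$ are independent, so there are four real Killing spinors. This proves Result 2.

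Conversely, consider any configuration on $\mathbb R^{1,1}\times\mathbb R^2$ of the form described in Result 2. The spinors with $\gamma^{12}n^x\tau^x\Psi=\Psi$ form a flat subbundle annihilated by $\Lambda$ and $Z$, so the configuration is half-BPS. The Yang–Mills equations follow by differentiating $h_{IJ}F^J_{12}=2p_I$ and using (2.4). Some of the Killing spinors have a timelike bilinear. In that case the Yang–Mills equations and Bianchi identities imply all other field equations [13].

## 5 Strings that attain the bound

### 5.1 Gradient lines of the moment map

Take an Abelian gauging of a single isometry, $k_I=g_Ik$, and let $P$ be the moment map of $k$. Suppose that $g_IX^I=0$ at some point of the special manifold, and fix $z$ there. Put $g^2=g_Ih^{IJ}g_J$ and $W^I=g^{-2}h^{IJ}g_JW$.

Where $P\ne0$, let $p=|P|$ and $n=P/p$. By (2.4), the gradient of $p$ is $-\frac12\mathbf J_nk$, and $n$ is parallel along $k$ and $\mathbf J_nk$. This gradient flow is familiar from the Morse theory of quaternionic-Kähler manifolds [14].

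We call a smooth curve $\ell:(-\infty,0]\to M_H$ in the hypermultiplet target a *descent line* of weight $m>0$ if:

* $P\ne0$ and $\ell'=\mathbf J_nk$ on $(-\infty,0)$;
* $\ell$ starts at a zero $q_0$ of $k$, and at $\ell(0)$ we have $P=0$ and $k\ne0$;
* the flow $\mathrm{Fl}$ of $k$ through time $2\pi/m$ fixes every point of $\ell$.

Along such a line $p'=-\frac12|k|^2$, so $p$ falls from $p_0=|P(q_0)|$ to zero.

**Result 3.** *Given a descent line and an integer $N\ge1$ with $2Np_0<m$, there is a smooth conical half-BPS string on $\mathbb R^{1,1}\times\mathbb R^2$ with*
$$\delta=2\varphi=4\pi Np_0/m .\tag{5.1}$$

No homogeneity is required. For example, take any four-dimensional target on which a two-torus of isometries fixes a point $q_0$. At $q_0$, the endomorphism $\nabla k$ is $P^x\mathbf J^x$ plus a part commuting with the $\mathbf J^x$. Choose $k$ so that $\nabla k$ equals $-m\mathbf J_n$ and $(m+2p_0)\mathbf J_n$ on the two invariant planes.

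The first plane is tangent to a surface fixed by a circle subgroup, and the radial geodesics of this surface are gradient lines. Along them $p=p_0-m\,\mathrm{Area}/4\pi$, where the area is that of the geodesic disk around $q_0$. Hence a descent line exists whenever $p_0/m$ is small enough.

### 5.2 String ansatz

Let $a=N/m$ and $b=1-2ap_0>0$. We take
$$\mathrm ds^2_{(2)}=e^{2\sigma(s)}(\mathrm ds^2+\mathrm d\theta^2),\qquad q=\mathrm{Fl}_{-a\theta}\,\ell(v(s)),\qquad W=(a-v')\mathrm d\theta .$$
Then $\nabla_sq=v'\mathbf J_nk$ and $\nabla_\theta q=-v'k$. The hyperini equation and $\nabla n=0$ hold identically. The remaining equations of (4.1) are
$$v''=-2g^2e^{2\sigma}p,\qquad\sigma''=2(pv')' .$$
The second is solved by $\sigma=bs-2Q(v)$, with $Q(v)=\int_v^0p$. We are left with
$$v''=-e^{2bs}\Phi(v),\qquad\Phi=2g^2e^{-4Q}p,\qquad v'(-\infty)=a,\quad v(+\infty)=0 .\tag{5.2}$$

### 5.3 Profile of the string

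We solve (5.2) by shooting, as was done for a flat target in [15]. Extend $\Phi$ by zero to $v>0$. It is then bounded and Lipschitz. For each real $c$, the equation
$$v(s)=as+c-\int_{-\infty}^s(s-s')e^{2bs'}\Phi(v(s'))\,\mathrm ds'$$
has a unique global solution. It is concave and depends continuously on $c$.

The values of $c$ for which $v>0$ somewhere form an open set, and so do those for which $v'<0$ somewhere. The two sets are disjoint, because a solution that crosses zero continues linearly. The first set contains all large $c$.

The second set contains all sufficiently negative $c$. To see this, suppose that $v'\ge0$ everywhere. The limit of $v$ cannot be negative, since then $v''\to-\infty$. So $v$ crosses $[-2,-1]$. It does so after $s_c=(-2-c)/a$, and the crossing takes an interval of length at least $1/a$. Thus $v'$ drops by at least $a^{-1}e^{2bs_c}\min_{[-2,-1]}\Phi$. For very negative $c$ this exceeds $a$, which is impossible.

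Some $c$ therefore lies in neither set. Its solution increases to zero, and it stays negative by uniqueness for the differential equation.

**Behaviour at infinity.** With $r=e^{bs}/b$, the metric is $e^{-4Q}(\mathrm dr^2+b^2r^2\mathrm d\theta^2)$. Since $p'(0)<0$, we have $(\partial_r^2+r^{-1}\partial_r)|v|\ge\mu^2|v|$ at large $r$, for some $\mu>0$. Comparison with $e^{-\mu r}$ shows that $v$ decays exponentially, and by (5.2) so do its derivatives. The data are therefore conical, with $\delta=2\pi(1-b)$.

**Regularity on the axis.** The map $\Xi(e^{m(v+\mathrm i\vartheta)})=\mathrm{Fl}_{-\vartheta}\,\ell(v)$ is $\mathbf J_n$-holomorphic on a punctured disk. It has finite energy and tends to $q_0$ at the puncture. By removal of singularities [16, Theorem 4.1.2], it is smooth at the origin. Hence $p$ and $Q+p_0v$ are smooth functions of $e^{2mv}$.

Put $\zeta=e^{s+\mathrm i\theta}$ and $\tilde v=v-as$. The conformal factor in the coordinate $\zeta$ is
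$$e^{2\sigma-2s}=\exp\big[4p_0\tilde v-4(Q+p_0v)\big],$$
which is a smooth positive function of $\tilde v$ and $|\zeta|^{2N}$. Near $\zeta=0$, the function $\tilde v$ is bounded and solves $\Delta_\zeta\tilde v=-2g^2e^{2\sigma-2s}p$. By elliptic regularity it extends smoothly across the origin. The same then holds for the metric, for $q=\Xi(\zeta^Ne^{m\tilde v})$ and for $W=-\partial_s\tilde v\,\mathrm d\theta$.

By the end of section 4.4, this configuration is a half-BPS solution. Result 2 gives $\delta=2\varphi$, which completes the proof of Result 3.

## 6 The minimal models

The models of [1] have one vector multiplet, with $X^1/X^0=z$, and one hypermultiplet. The target is $\mathrm{Sp}(1,1)/\mathrm{Sp}(1)\mathrm{Sp}(1)$, with $\alpha^2=2$, or $\mathrm{SU}(2,1)/\mathrm U(2)$, with $\alpha^2=1$. The truncation sets $z=W^0=0$ and restricts $q$ to a totally geodesic disk $|u|<1$. On this disk $k$ is a rotation of weight $m=4$, and
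$$P^x=\delta^x_3\Big(\xi-\alpha^2\frac{1+|u|^2}{1-|u|^2}\Big).$$
For $\xi>\alpha^2$, a radius from the centre to the vacuum circle is a descent line with $p_0=\xi-\alpha^2$. Result 3 shows that the profile equations of [1] have a smooth conical solution whenever $0<|N|(\xi-\alpha^2)<2$. Negative $N$ is obtained by reversing the orientation.

**Result 4.** *Consider conical data of either untruncated model whose scalars and $\mathrm{SU}(2)$ connection have the same limits at infinity as this string. Then*
$$\delta\ge\pi|N|(\xi-\alpha^2).\tag{6.1}$$
*If equality holds, the solution is static and half-BPS, with $z=0$, $F^0=0$ and $q$ in the disk.*

The inequality follows from Results 1 and 3. In the case of equality, Result 2 makes $z$ constant, hence zero. Then $h_{IJ}=\delta_{IJ}$, and (4.1) gives $F^0=0$. It remains to locate $q$.

Let $k'$ be the rotation that fixes the disk pointwise, which is the Killing vector multiplied by $\xi$ in [1]. It commutes with $k$. Let $P'$ be its moment map and $P'_\perp$ the part of $P'$ orthogonal to $n$. From (2.4) and the hyperini equation,
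$$\nabla_2P'_\perp=n\times\nabla_1P'_\perp .$$
Since $[\nabla_1,\nabla_2]=\kappa\,n\times$ on triplets, this implies $\Delta P'_\perp=\kappa P'_\perp$. By (4.1) we have $\kappa\ge0$, so $|P'_\perp|^2$ is subharmonic on the transverse surface. It is constant along $\mathbb R^{1,1}$. It also tends to zero at infinity, where $n$ and $P'$ both lie along the third axis. The maximum principle gives $P'_\perp=0$.

Thus $P\times P'=0$, and (2.4) gives $J^x(k,k')=0$. In four dimensions this means that $k$ and $k'$ are linearly dependent along $q$.

Normal coordinates $(u_1,u_2)\in\mathbb C^2$ at the centre of the disk cover the whole target, and the disk is $u_2=0$. In these coordinates $k$ and $k'$ are linear rotations. They are dependent only where $u_1u_2=0$.

In the same coordinates, the hyperini equation is a homogeneous linear Cauchy–Riemann system for $q$ with smooth coefficients. By the Carleman similarity principle [16, Theorem 2.3.5], the zeros of $q$ on the transverse surface are isolated. Their complement in $M$ is therefore connected, and $q$ maps it into one component of $\{u_1u_2=0\}\setminus\{0\}$. The behaviour at infinity selects $u_2=0$. This proves Result 4.

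## 7 Discussion

We have shown that conical half-BPS strings of $N=2$ supergravity are global minima of the energy at fixed $\mathrm{SU}(2)$ holonomy. The competing configurations may depend on time and on the coordinate along the string. They may excite every field and enter regions of negative potential. If they have a trapped boundary, their energy is strictly larger. The theorem also covers the model of [3], since no prepotential was used.

Result 2 has two further consequences under our fall-off conditions. A string that preserves any supersymmetry preserves at least half. Also, the vector multiplet scalars are always covariantly constant, as was found for the dilaton in [3].

The stability established here is energetic. We have not studied the long-time evolution of perturbations. Our fall-off conditions exclude slowly decaying fields, such as those sourced by a net graviphoton charge or a net momentum along the string. For $|N|(\xi-\alpha^2)\ge2$, the bound (1.1) still holds with $\varphi$ reduced to $[0,\pi]$, but we do not claim that it is attained. Magnetic gaugings and Chern–Simons-like couplings remain to be treated.

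## A Notation

The metric is mostly plus. The spatial gamma matrices are Hermitian, $\Gamma=\gamma^0\gamma^1\gamma^2\gamma^3$, and $\bar\Psi=\Psi^\dagger\gamma_0$, so that $\bar\Psi\gamma^0\Psi=|\Psi|^2$.

For an operator $O$, define $O^\sharp$ by $\overline{O\Psi}=\bar\Psi O^\sharp$. This operation reverses products, fixes $\Gamma$, and changes the sign of $\gamma^\mu$, $\tau^x$ and $\mathrm i$. We write $\bar{\mathbf S}=\bar X^I\mathbf P_I$.

Charge conjugation combined with $\varepsilon^{ik}$ is an antilinear map $\mathcal C$ that commutes with $\gamma^\mu$ and $\tau^x$ and squares to $-1$. The real structure of section 2.2 is $\mathcal R=-\Gamma\mathcal C$.

For a two-form $F$, put $\mathbf F=\frac12F_{\mu\nu}\gamma^{\mu\nu}$ and define its dual by $\Gamma\tilde F^{\mu\nu}=\frac12\gamma^{\mu\nu\rho\sigma}F_{\rho\sigma}$. We set
$$[\mathbf F]^{\mu\nu}\equiv\tfrac12(\gamma^\nu\mathbf F\gamma^\mu-\gamma^\mu\mathbf F\gamma^\nu)=-(F+\Gamma\tilde F)^{\mu\nu}.\tag{A.1}$$
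The Clifford identities that we need are
$$\begin{gathered}\gamma^{\mu\nu\rho}\mathbf F\gamma_\rho=2[\mathbf F]^{\mu\nu},\qquad[\mathbf F]^{\mu\rho}\gamma_\rho=-\gamma^\mu\mathbf F,\qquad\gamma^{\mu\rho}\mathbf F\gamma_\rho=-\mathbf F\gamma^\mu,\\ \{\mathbf F,\gamma^\mu\}=\gamma^{\mu\nu\rho}F_{\nu\rho},\qquad\{\mathbf F,\gamma^{\mu\nu}\}=-2(F-\Gamma\tilde F)^{\mu\nu},\\ \mathbf F\gamma^\mu\mathbf F=2\big(F^{\mu\rho}F^\nu{}_\rho-\tfrac14g^{\mu\nu}F^2\big)\gamma_\nu .\end{gathered}\tag{A.2}$$

## B Derivation of the Witten–Nester identity

By (A.2),
$$B^{\mu\nu}\equiv\gamma^{\mu\nu\rho}\mathcal A_\rho=\mathrm i\big([\mathbf T]^{\mu\nu}+2\bar{\mathbf S}\gamma^{\mu\nu}\big),\qquad(B^{\mu\nu})^\sharp=-B^{\mu\nu}.\tag{B.1}$$
Because of the last relation, the left-hand side of (2.9) equals $\overline{\hat\nabla_\nu\Psi}\gamma^{\mu\nu\rho}\hat\nabla_\rho\Psi+\bar\Psi\mathcal Q^\mu\Psi$, where
$$\mathcal Q^\mu=\gamma^{\mu\nu\rho}\hat\nabla_\nu\hat\nabla_\rho=\tfrac12\gamma^{\mu\nu\rho}[\nabla_\nu,\nabla_\rho]+\nabla_\nu B^{\mu\nu}-B^{\mu\rho}\mathcal A_\rho .$$

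The first term follows from (2.3) and (2.5), with $G^{\mu\nu}$ the Einstein tensor:
$$\begin{aligned}\tfrac12\gamma^{\mu\nu\rho}[\nabla_\nu,\nabla_\rho]={}&\tfrac12G^{\mu\nu}\gamma_\nu+\tfrac12\Big(-\nabla_\nu\bar z^\alpha\nabla_\rho z^\alpha+C^Ih_{IJ}F^J_{\nu\rho}\\&+F^I_{\nu\rho}\mathbf P_I-\tfrac12J^x(\nabla_\nu q,\nabla_\rho q)\tau^x\Big)\gamma^{\mu\nu\rho}.\end{aligned}\tag{B.2}$$
The second follows from (2.4) and (A.1):
$$\nabla_\nu B^{\mu\nu}=-\mathrm i\nabla_\nu\big(\bar X^Ih_{IJ}(F^J+\Gamma\tilde F^J)^{\mu\nu}\big)+\mathrm i\big(2\nabla_\nu\bar X^I\mathbf P_I+\bar X^IJ^x(k_I,\nabla_\nu q)\tau^x\big)\gamma^{\mu\nu}.\tag{B.3}$$
The third follows from (A.2):
$$\begin{aligned}-B^{\mu\rho}\mathcal A_\rho&=6\bar{\mathbf S}\mathbf S\gamma^\mu-\tfrac12\mathbf T\gamma^\mu\mathbf T-\mathbf S\gamma^\mu\mathbf T-\mathbf T\gamma^\mu\mathbf S\\&=-\tfrac12X^I\bar X^JY_I\gamma^\mu Y_J+\big(4\bar X^IX^J(P_I\times P_J)^x\tau^x-8S^x\bar S^x\big)\gamma^\mu .\end{aligned}\tag{B.4}$$

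Write the stress tensor as $T^{\mu\nu}=T_z^{\mu\nu}+T_q^{\mu\nu}+T_F^{\mu\nu}-\mathcal Vg^{\mu\nu}$. Multiplying out the matter variations gives
$$\begin{aligned}\tfrac12\Lambda^{\alpha\sharp}\gamma^\mu\Lambda^\alpha={}&-\tfrac12T_z^{\mu\nu}\gamma_\nu+\tfrac12\nabla_\nu\bar z^\alpha\nabla_\rho z^\alpha\gamma^{\mu\nu\rho}-\tfrac12\bar f^I_\alpha f^J_\alpha Y_I\gamma^\mu Y_J\\&-\tfrac{\mathrm i}2\nabla_\nu\bar X^I\{Y_I,\gamma^{\mu\nu}\}+\tfrac12w^\alpha\bar w^\alpha\gamma^\mu-\mathrm iw^\alpha\nabla^\mu\bar z^\alpha-\tfrac12C^I\{Y_I,\gamma^\mu\},\end{aligned}\tag{B.5}$$
and, using (2.8),
$$\begin{aligned}Z^\sharp\gamma^\mu Z={}&-\tfrac12T_q^{\mu\nu}\gamma_\nu+\tfrac14J^x(\nabla_\nu q,\nabla_\rho q)\tau^x\gamma^{\mu\nu\rho}\\&-\mathrm i\bar X^I\big(g(k_I,\nabla^\mu q)+J^x(k_I,\nabla_\nu q)\tau^x\gamma^{\mu\nu}\big)\\&+\bar X^IX^J\big(g(k_I,k_J)+J^x(k_I,k_J)\tau^x\big)\gamma^\mu .\end{aligned}\tag{B.6}$$

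We now add (B.2)–(B.6).

1. The terms with $\nabla\bar z\nabla z\,\gamma^{\mu\nu\rho}$, $J^x(\nabla q,\nabla q)$, $J^x(k_I,\nabla q)$ and $\nabla\bar X^I\mathbf P_I$ cancel in pairs.
2. By (2.2), the terms quadratic in $Y$ combine to
$$-\tfrac14h^{IJ}Y_I\gamma^\mu Y_J=-\tfrac12T_F^{\mu\nu}\gamma_\nu-\tfrac12F^I_{\nu\rho}\mathbf P_I\gamma^{\mu\nu\rho}+h^{IJ}P_I\cdot P_J\,\gamma^\mu .$$
The middle term cancels against (B.2).
3. By (2.4), the terms with $P_I\times P_J$ and $J^x(k_I,k_J)$ leave $2C^I\mathbf P_I\gamma^\mu$. Together with the $C^I$ term of (B.2), this cancels the last term of (B.5).
4. The remaining scalar multiples of $\gamma^\mu$ add up to $\frac12\mathcal V\gamma^\mu$, by (2.6).
5. The conjugate of the last identity in (2.2) reads $2\Gamma h_{IJ}\nabla\bar X^J=-\bar X^J\nabla(\mathrm{Re}\,\mathcal N+\Gamma h)_{IJ}$. With the Bianchi identity and $X^Ik^\alpha_I=0$, it turns the remaining terms proportional to $\mathrm i$ into $-\mathrm i\bar X^I\mathcal M^\mu_I$, where
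$$\mathcal M^\mu_I=\nabla_\nu\big(h_{IJ}F^J-\mathrm{Re}\,\mathcal N_{IJ}\tilde F^J\big)^{\mu\nu}+g(k_I,\nabla^\mu q)+k^\alpha_I\nabla^\mu\bar z^\alpha+\bar k^\alpha_I\nabla^\mu z^\alpha .$$

The sum is therefore
$$\mathcal Q^\mu+\tfrac12\Lambda^{\alpha\sharp}\gamma^\mu\Lambda^\alpha+Z^\sharp\gamma^\mu Z=\tfrac12(G^{\mu\nu}-T^{\mu\nu})\gamma_\nu-\mathrm i\bar X^I\mathcal M^\mu_I .$$
The right-hand side vanishes by the Einstein and Yang–Mills equations of (2.1). This proves (2.9).
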